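\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sc}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Breaking threshold for the generalized $\mu$-CH equation]
{The sharp wave-breaking threshold for the generalized $\mu$-Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic strong solutions of the generalized $\mu$-Camassa-Holm equation with both quadratic and cubic nonlinearities. For every $s>5/2$, we determine exactly the interior of the set of $H^s$ data whose solutions are global, and we show that waves break on an open dense subset of its complement. For positive momentum, the threshold is given by the product of the ratios of the endpoints of the gaps in the Lax spectrum. Resonant examples show that the density statement cannot be extended to all data. We also prove three breaking criteria without exceptional set, in terms of the sign of the momentum, the slope at one point, and a single spectral gap. They cover the data in the four wave-breaking theorems of Qu, Fu and Liu.
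\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the lifespan of solutions of the generalized $\mu$-Camassa-Holm equation
\begin{equation}\label{eq}
m_t+k_1\big((2\mu(u)u-u_x^2)m\big)_x+k_2(2mu_x+um_x)+\gamma u_x=0
\end{equation}
on the circle $\Sc=\R/\Z$, where
\[
m=\mu(u)-u_{xx},\qquad \mu(u)=\int_\Sc u\,dx .
\]
This integrable equation was introduced by Qu, Fu and Liu \cite{qfl}. It becomes the $\mu$-Camassa-Holm ($\mu$-CH) equation \cite{klm} when $k_1=0$, and the modified $\mu$-CH equation \cite{qfl2} when $k_2=0$.

For the equations with quadratic nonlinearity, the sign of the initial momentum $m_0$ decides whether a wave breaks. Sufficient conditions for breaking in the CH equation \cite{ch} were found by Constantin and Escher \cite{ce}. McKean \cite{mck} showed that breaking occurs exactly when a positive value of $m_0$ lies to the left of a negative one, and his integrability assumption was recently removed in \cite{lyy}. For the $\mu$-CH equation, solutions are global if $m_0$ does not change sign \cite{klm}, and Preston \cite{pre} proved the converse.

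With a cubic nonlinearity, solutions with positive momentum can also break. Sufficient conditions for the modified CH equation and related models are given in \cite{gloq,clqz,cglq,qfl2}. For Eq.\,\eqref{eq} with $k_1,k_2>0$ and $\gamma=0$, breaking is proved in \cite[Theorems 7.1--7.4]{qfl} for nonzero data of mean zero, and for data with a sufficiently negative slope at a point of positive momentum. Those theorems give no global solutions. To our knowledge, no sharp condition for Eq.\,\eqref{eq} with $k_1k_2\neq0$ has been found since.

Our purpose is to locate the threshold between global existence and breaking. Let $\gamma=0$ and $k_1k_2\ne0$. By symmetry we may take $k_1,k_2>0$. When $m_0>0$, the spatial part of the Lax pair of \cite{qfl} is the periodic Sturm-Liouville problem
\begin{equation}\label{SLx}
-\Big(\frac{f_x}{m_0}\Big)_x=E\,(k_1m_0+k_2)f .
\end{equation}
Its spectrum on the line is $[0,\infty)$ with possibly empty gaps $(E_j^-,E_j^+)$, $j\ge1$, removed. Put
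\begin{equation}\label{PiLambda}
\Pi=\prod_{j=1}^\infty\frac{E_j^+}{E_j^-},\qquad \Lambda=1+\frac{k_2}{k_1\mu(u_0)} .
\end{equation}
We show that the solution is global whenever $\Pi<\Lambda$, and that it breaks for an open dense set of the data with $\Pi\ge\Lambda$. Together with a sign criterion for the other data, this determines the interior of the set of global data in $H^s$, $s>5/2$. This is our main result, Theorem \ref{main}. It leaves a nowhere dense set of data undecided, and no condition on the spectrum and the mean can decide all of them: Theorem \ref{resonant} gives two data with the same spectrum and mean, only one of which breaks.

Three further criteria have no exceptional set. The solution breaks if $m_0(k_1m_0+k_2)$ changes sign (Theorem \ref{sign}). It breaks under a slope condition that is weaker than those of \cite{qfl} and requires no relation among $k_1$, $k_2$ and $\mu(u_0)$ (Theorem \ref{slope}). It also breaks if a single factor of $\Pi$ exceeds $\Lambda$ (Theorem \ref{onegap}).

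The proofs start from a change of variables that leads to the sinh-Gordon equation. For the short capillary-gravity wave equation, a scaling limit of Eq.\,\eqref{eq}, this transformation is due to Manna and Neveu \cite{mn}. They also observed that singularities appear when the sinh-Gordon field becomes large, for instance when wave packets collide. The quadratic case is treated in \cite{dp}, and correspondences of this kind are used to obtain global solutions of related equations in \cite{ps,dl}. Sharp bounds for finite-gap solutions in terms of their spectrum are known in several settings \cite{bt,wri}. What must be decided here is whether the orbit of a periodic datum actually approaches the extreme value that its spectrum allows. We do this through a nondegeneracy property of the frequencies, modelled on the theorem of Krichever and Bikbaev-Kuksin for the KdV equation \cite{bk}, and through a comparison of the speeds of nodal curves of Lax eigenfunctions.

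Section 2 collects the results that we quote. Section 3 expresses the lifespan as a hitting time for the sinh-Gordon flow. Global existence is proved in Section 4, and the frequencies of finite-gap solutions are studied in Section 5. The breaking criteria and the main theorem are proved in Section 6.

\section{Preliminaries}

We take $\gamma=0$, $k_1k_2\ne0$ and $s>5/2$. Function spaces consist of real functions on $\Sc$, and integrals without limits are over $\Sc$. Results of \cite{qfl} are numbered as in the arXiv version.

\begin{lem}[{\cite[Lemma 3.1, Theorems 5.1 and 6.1]{qfl}}]\label{lwp}
For $u_0\in H^s$, Eq.\,\eqref{eq} has a unique maximal solution $u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$ with $u(0)=u_0$. The quantities $\mu_0=\mu(u)$ and $\mu_1=\|u_x\|_{L^2}$ are conserved, and $|u-\mu_0|\le\frac{\sqrt3}6\mu_1$. If $T<\infty$, then $\int_0^T\|m\|_{L^\infty}^2dt=\infty$.
\end{lem}

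We say that the wave breaks if $T<\infty$. By \cite[Theorem 6.2]{qfl}, $(k_1m+k_2)u_x$ is then unbounded below. Set
\[
n=k_1m+k_2,\qquad \nu_0=k_1\mu_0+k_2,\qquad \beta=k_1\mu_0+\tfrac12k_2,\qquad V=2\beta u-k_1u_x^2,
\]
and $n_0=n(0,\cdot)$. Then $V_x=(2k_1m+k_2)u_x$, and Eq.\,\eqref{eq} reads $m_t+Vm_x=-2mnu_x$.

The substitution $u\to-u$ changes the sign of $k_2$, and $x\to-x$ changes the signs of both $k_1$ and $k_2$. We therefore assume from now on that
\[
k_1>0,\qquad k_2>0 .
\]
If $u$ is a solution, so is $-k_2/k_1-u(t,x-2\beta k_2t/k_1)$. Hence the reflection
\begin{equation}\label{refl}
u_0\longmapsto -k_2/k_1-u_0,\qquad (m_0,n_0)\longmapsto(-n_0/k_1,-k_1m_0),
\end{equation}
preserves the lifespan.

\begin{remark}
Our results also apply to Eq.\,\eqref{eq} whenever $k_1\neq0$ and $k_2^2>2k_1\gamma$. Subtracting from $u$ a root $c$ of $2k_1c^2+2k_2c+\gamma=0$ and passing to a moving frame replaces $(k_2,\gamma)$ by $(k_2+2k_1c,0)$, and $k_2+2k_1c\ne0$.
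\end{remark}

\begin{lem}[{\cite[Theorem 1.2 and Appendix B]{ikt}}]\label{diffeo}
For $r>3/2$, inversion is a continuous map of the set of orientation-preserving $H^r$ diffeomorphisms of $\Sc$ to itself.
\end{lem}

We use the Floquet theory of the equation
\begin{equation}\label{SL}
-(e^wf')'=z\,e^wf,\qquad w\in C(\Sc);
\end{equation}
see \cite[Chapter 12]{wei}. Let $\Delta(z)$ be half the trace of the monodromy matrix. The spectrum on the line is
\[
\Sigma=\{z\in\mathbb C:\Delta(z)\in[-1,1]\}=[0,\infty)\setminus\bigcup_{j\ge1}(z_j^-,z_j^+).
\]
At $z=z_j^\pm$ there is a real solution with $f(y+1)=(-1)^jf(y)$ and exactly $j$ zeros in $[0,1)$. The min-max principle gives
\begin{equation}\label{minmax}
|\log z_j^\pm(w)-\log z_j^\pm(\tilde w)|\le2\|w-\tilde w\|_{L^\infty},\qquad z_j^\pm(0)=\pi^2j^2 .
\end{equation}
For $z\notin\Sigma$, let $f_\pm$ be the Floquet solutions that decay at $\pm\infty$. They can be taken positive when $z<0$. For fixed $y$, the diagonal Green function
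\begin{equation}\label{green}
G(z)=\frac{f_+f_-}{e^w(f_+f_-'-f_+'f_-)}(y)
\end{equation}
maps the upper half-plane to itself, is positive for $z<0$, and has nonzero purely imaginary boundary values almost everywhere on $\Sigma$. We write $\Pi(w)=\prod_jz_j^+/z_j^-\in[1,\infty]$.

For smooth $w$, the substitution $\phi=e^{w/2}f$ turns \eqref{SL} into Hill's equation
\begin{equation}\label{hill}
-\phi''+Q\phi=z\phi,\qquad Q=\tfrac12w''+\tfrac14(w')^2,
\end{equation}
whose periodic ground state is $e^{w/2}$. A potential is called finite-gap if only finitely many of its gaps are nonempty.

\begin{lem}[\cite{mo,kp}]\label{dense}
For every integer $k\ge0$, finite-gap potentials are smooth and dense in $H^k$.
\end{lem}

\section{Blow-up scenario and the sinh-Gordon equation}

Since $V$ and $V_x$ are continuous, the problem $q_t=V(t,q)$, $q(0,x)=x$, defines a $C^1$ family of increasing diffeomorphisms $q(t,\cdot)$ of $\Sc$ for $0\le t<T$. Put
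\[
\theta(t,x)=k_2\int_0^tu_x(t',q(t',x))\,dt' .
\]

\begin{lem}\label{lagr}
On $[0,T)\times\Sc$ we have
\begin{gather}
m(t,q)\,q_x=m_0e^{-\theta},\qquad n(t,q)\,q_x=n_0e^{\theta},\label{mn}\\
\theta_{tx}=\mu_0n_0e^{\theta}-\nu_0m_0e^{-\theta},\label{theta}\\
u_{xt}+Vu_{xx}=2\mu_0\nu_0(u-\mu_0)-\beta(u_x^2+\mu_1^2).\label{P}
\end{gather}
\end{lem}

\begin{proof}
The continuous functions $m$ and $n$ satisfy
\[
m_t+(Vm)_x=-k_2u_xm,\qquad n_t+(Vn)_x=k_2u_xn
\]
as distributions. Testing against functions $\chi(t,q^{-1}(t,x))$ gives $\partial_t(m(t,q)q_x)=-\theta_t\,m(t,q)q_x$ and $\partial_t(n(t,q)q_x)=\theta_t\,n(t,q)q_x$. This proves \eqref{mn}. Equation \eqref{theta} follows from $\theta_{tx}=k_2(\mu_0-m(t,q))q_x$ and $k_2(\mu_0-m)=\mu_0n-\nu_0m$.

Identity \eqref{P} appears in \cite[Lemma 7.1]{qfl} for $s\ge3$. In general, both sides have the $x$-derivative $(2\beta m+k_2\mu_0)u_x$ and the mean $-2\beta\mu_1^2$.
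\end{proof}

By a solution of the sinh-Gordon equation
\begin{equation}\label{shg}
w_{\tau y}=4\sinh w,\qquad y\in\Sc,
\end{equation}
we mean a function for which $w$, $w_\tau$ and $\partial_yw_\tau$ are continuous. Every solution satisfies $\int\sinh w\,dy=0$.

\begin{lem}\label{flow}
Let $w_0\in C(\Sc)$ and $\int\sinh w_0=0$. Then \eqref{shg} has a solution on $\R\times\Sc$ with $w(0)=w_0$. It is unique on every time interval containing $0$, and $w(\tau)$ depends continuously on $w_0$ in $C(\Sc)$. For $\lambda\ne0$, the system
\begin{equation}\label{lax}
\psi_y=\begin{pmatrix}0&\lambda e^{-w}\\-\lambda e^{w}&0\end{pmatrix}\psi,\qquad
\psi_\tau=\begin{pmatrix}-w_\tau/2&-1/\lambda\\1/\lambda&w_\tau/2\end{pmatrix}\psi
\end{equation}
has a unique $C^1$ solution on $\R^2$ for each value of $\psi(0,0)$. The numbers $z_j^\pm(w(\tau))$ do not depend on $\tau$.
\end{lem}

\begin{proof}
For $w\in C(\Sc)$, define $\Phi(w)\in C^1(\Sc)$ by
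\[
\Phi(w)'=4\sinh w-4\int\sinh w,\qquad \int\Phi(w)\cosh w=0 .
\]
The map $\Phi$ is Lipschitz on bounded subsets of $C(\Sc)$. Differentiating $\int\sinh w=0$ in $\tau$ shows that every solution of \eqref{shg} solves $w_\tau=\Phi(w)$. Conversely, this ordinary differential equation preserves $\int\sinh w$, so its solution with datum $w_0$ solves \eqref{shg}. Moreover
\[
\frac d{d\tau}\int\cosh w=\frac14\int\Phi(w)\Phi(w)'=0 .
\]
Since $\Phi(w)$ has a zero, $|w_\tau|\le4\int\cosh w_0$. The solution is therefore global.

Write \eqref{lax} as $\psi_y=A\psi$, $\psi_\tau=B\psi$. Equation \eqref{shg} says that $A_\tau-B_y+[A,B]=0$. Solve the second system along $y=0$, and then the first for each $\tau$. The vector $\psi_\tau-B\psi$ solves the first system and vanishes at $y=0$, so it is zero. By uniqueness, a fundamental matrix satisfies $\Psi(\tau,y+1)=\Psi(\tau,y)C$ with $C$ constant. The first system is equivalent to \eqref{SL} for $f=\psi_1$ and $z=\lambda^2$. Hence $\Delta=\frac12\operatorname{tr}C$ does not depend on $\tau$.
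\end{proof}

Now suppose that $m_0>0$, so that $\mu_0=\int m_0>0$ and $\Lambda=\nu_0/(k_1\mu_0)>1$. Define
\begin{equation}\label{w0}
L=\int\sqrt{m_0n_0}\,dx,\qquad Y(x)=\frac1L\int_0^x\sqrt{m_0n_0}\,dx',\qquad
w_0(Y(x))=\frac12\log\frac{\mu_0n_0(x)}{\nu_0m_0(x)} .
\end{equation}
With $X=Y^{-1}$ we have
\begin{equation}\label{measures}
m_0(X)X'=L\sqrt{\mu_0/\nu_0}\;e^{-w_0},\qquad n_0(X)X'=L\sqrt{\nu_0/\mu_0}\;e^{w_0}.
\end{equation}
Thus $\int e^{\pm w_0}=\sqrt{\mu_0\nu_0}/L$ and $\int\sinh w_0=0$. The substitution $y=Y(x)$ turns \eqref{SLx} into \eqref{SL} with $z=L^2E$. In particular, the product $\Pi$ in \eqref{PiLambda} equals $\Pi(w_0)$.

\begin{thm}\label{hit}
Let $u_0\in H^s$ with $m_0>0$. Let $w$ solve \eqref{shg} with the datum \eqref{w0}, and put $c_0=\frac12L\sqrt{\mu_0\nu_0}$. Then
\begin{equation}\label{mw}
m(t,q(t,x))=\frac{k_2}{k_1\big(\Lambda e^{2w(c_0t,Y(x))}-1\big)},\qquad 0\le t<T,
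\end{equation}
and, with $\inf\emptyset=\infty$,
\[
c_0T=\inf\big\{\tau>0:\ \min_yw(\tau,y)\le-\tfrac12\log\Lambda\big\}.
\]
\end{thm}

\begin{proof}
Define $\tilde w(c_0t,Y(x))=w_0(Y(x))+\theta(t,x)$. The right side of \eqref{theta} equals
\[
2\sqrt{\mu_0\nu_0m_0n_0}\,\sinh\tilde w=4c_0Y'\sinh\tilde w .
\]
Hence $\tilde w$ solves \eqref{shg}, and $\tilde w=w$. By \eqref{mn}, $m>0$ and
\[
e^{2w}=\frac{\mu_0n}{\nu_0m}(t,q)=\frac1\Lambda\Big(1+\frac{k_2}{k_1m(t,q)}\Big).
\]
This proves \eqref{mw}, and shows that $w>-\frac12\log\Lambda$ for $0\le\tau<c_0T$. If $T<\infty$ and this strict inequality also held at $\tau=c_0T$ for all $y$, then $m$ would be bounded, contrary to Lemma \ref{lwp}.
\end{proof}

The next lemma allows us to perturb $\mu_0$ and $w_0$ independently.

\begin{lem}\label{homeo}
The map $u_0\mapsto(\mu_0,w_0)$ is a homeomorphism from $\{u_0\in H^s:m_0>0\}$ onto
\[
\mathcal W=\Big\{(\mu_0,w_0)\in(0,\infty)\times H^{s-2}:\ \int\sinh w_0=0,\ \ \min w_0>-\tfrac12\log\Lambda\Big\},
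\]
where $\Lambda=1+k_2/(k_1\mu_0)$.
\end{lem}

\begin{proof}
Composition on the left with a smooth function is continuous in $H^{s-2}$, since $s-2>1/2$. So $L$ and the $H^{s-1}$ diffeomorphism $Y$ depend continuously on $u_0$. By Lemma \ref{diffeo}, so does $X$. From \eqref{measures} and $n_0-k_1m_0=k_2$ we obtain
\begin{equation}\label{Xprime}
X'=\frac{2L\sqrt{k_1}}{k_2}\sinh\big(w_0+\tfrac12\log\Lambda\big).
\end{equation}
Hence $(\mu_0,w_0)$ lies in $\mathcal W$ and depends continuously on $u_0$.

Conversely, given a point of $\mathcal W$, put $L=\sqrt{\mu_0\nu_0}/\int e^{-w_0}$, and define $X$ by \eqref{Xprime} and $X(0)=0$. Then $X'>0$ and $X(1)=(\nu_0-k_1\mu_0)/k_2=1$. Define $m_0$ by the first identity in \eqref{measures}. The second identity follows, and $\int m_0=\mu_0$. With $Y=X^{-1}$, the function $m_0$ is the positive root of $m_0(k_1m_0+k_2)=(LY')^2$. By Lemma \ref{diffeo}, it depends continuously on $(\mu_0,w_0)$ in $H^{s-2}$. Thus $u_0=(\mu-\partial_x^2)^{-1}m_0$ defines a continuous inverse.
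\end{proof}

\section{Global solutions}

We first bound $w$ in terms of its spectrum. The argument is the trace formula method of Gesztesy and Simon \cite{gs}, applied to \eqref{SL}.

\begin{lem}\label{trace}
If $w\in C(\Sc)$ and $\int\sinh w=0$, then $\|w\|_{L^\infty}\le\frac12\log\Pi(w)$.
\end{lem}

\begin{proof}
Let $z=-\kappa^2$ with $\kappa>0$. The functions $e^wf_\pm'$ are increasing and tend to zero at $\pm\infty$, so $f_+'<0<f_-'$. Define periodic $C^1$ functions $\zeta_\pm$ by $\kappa e^{\zeta_\pm}=\mp e^wf_\pm'/f_\pm$. Then
\begin{equation}\label{riccati}
\zeta_\pm'=\mp2\kappa\sinh(w-\zeta_\pm),\qquad
\kappa\,G(-\kappa^2)=\big(e^{\zeta_+(y)}+e^{\zeta_-(y)}\big)^{-1}.
\end{equation}
For $v\in C^1(\Sc)$, evaluating the differential equation at the extrema of $\zeta_\pm-v$ gives
\begin{equation}\label{maxpr}
\|\zeta_\pm-v\|_{L^\infty}\le\|w-v\|_{L^\infty}+\frac{\|v'\|_{L^\infty}}{2\kappa}.
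\end{equation}
Hence $|\zeta_\pm|\le\|w\|_{L^\infty}$, and $\zeta_\pm\to w$ uniformly as $\kappa\to\infty$. As $\kappa\to0$, we have $\zeta_\pm'\to0$ uniformly, while $\int\sinh(w-\zeta_\pm)=0$. The only constant $c$ with $\int\sinh(w-c)=0$ is $c=0$, so $\zeta_\pm\to0$. Therefore $2\kappa G(-\kappa^2)$ tends to $1$ as $\kappa\to0$ and to $e^{-w(y)}$ as $\kappa\to\infty$.

Put $\xi(t)=\frac1\pi\arg G(t+i0)\in[0,1]$. This function vanishes for $t<0$ and equals $1/2$ almost everywhere on $\Sigma$. The Herglotz representation of $\log G$ gives, for $0<\kappa_1<\kappa_2$,
\[
\log\frac{\kappa_1G(-\kappa_1^2)}{\kappa_2G(-\kappa_2^2)}
=\sum_j\int_{z_j^-}^{z_j^+}\Big(\xi(t)-\frac12\Big)\Big(\frac1{t+\kappa_1^2}-\frac1{t+\kappa_2^2}\Big)dt .
\]
The right side has modulus at most $\frac12\log\Pi(w)$. The left side tends to $w(y)$ as $\kappa_1\to0$ and $\kappa_2\to\infty$.
\end{proof}

To control the tail of the product, we estimate gap lengths through the Lyapunov exponent, as in Kargaev and Korotyaev \cite{kk}.

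\begin{lem}\label{cont}
For every $r>1/2$, the function $\Pi$ is finite and continuous on $H^r$.
\end{lem}

\begin{proof}
We may assume that $r\le1$. Constants $C$ depend only on $r$ and on a bound for $\|w\|_{H^r}$. Let $\ell(\lambda)\ge0$ be the logarithm of the spectral radius of the monodromy matrix at $z=\lambda^2$. It is continuous on $\mathbb C$, harmonic where $\lambda^2\notin\Sigma$, and satisfies $\ell(\bar\lambda)=\ell(\lambda)$.

\smallskip\noindent{\bf Step 1.} Let $\kappa\ge1$ and $d=w-\zeta_-$. Then $|d|\le C$ by \eqref{maxpr}, and $\int\sinh d=0$ by \eqref{riccati}. Hence
\[
\ell(i\kappa)=\int\frac{f_-'}{f_-}=\kappa\int e^{-d}=\kappa\int\cosh d .
\]
Let $v$ be the part of the Fourier series of $w$ with indices of modulus at most $\kappa$. Since $\int v'w=0$,
\[
2\kappa\int d\sinh d=\int w\zeta_-'=2\kappa\int(w-v)\sinh d+\int v'd .
\]
It follows that $\|d\|_{L^2}\le C\|w-v\|_{L^2}+\|v'\|_{L^2}/(2\kappa)\le C\kappa^{-r}$. Therefore
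\begin{equation}\label{lyap}
0\le\ell(i\kappa)-\kappa\le C\kappa^{1-2r}.
\end{equation}

\smallskip\noindent{\bf Step 2.} By \eqref{lyap}, the representation of nonnegative harmonic functions in the upper half-plane takes the form
\begin{equation}\label{poisson}
\ell(\lambda)=\operatorname{Im}\lambda+\frac{\operatorname{Im}\lambda}\pi\int_\R\frac{\ell(t)\,dt}{|t-\lambda|^2}.
\end{equation}
In particular $\ell(\lambda)\ge|\operatorname{Im}\lambda|$ on $\mathbb C$. Put $\lambda_j^\pm=\sqrt{z_j^\pm}$. For a nonempty gap, consider
\[
\ell_j(\lambda)=\operatorname{Re}\sqrt{(\lambda-\lambda_j^-)(\lambda_j^+-\lambda)}
\]
on the plane cut along $(-\infty,\lambda_j^-]\cup[\lambda_j^+,\infty)$. Both $\ell$ and $\ell_j$ are harmonic there. Also, $\ell_j$ vanishes on the cuts and equals $|\operatorname{Im}\lambda|+o(1)$ at infinity. The minimum principle gives $\ell\ge\ell_j$. So the integral of $\ell$ over $(\lambda_j^-,\lambda_j^+)$ is at least $\frac\pi8(\lambda_j^+-\lambda_j^-)^2$. Taking $\lambda=i\kappa$ in \eqref{poisson}, we obtain
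\[
\sum_{\lambda_j^+\le\kappa}(\lambda_j^+-\lambda_j^-)^2\le16\kappa\big(\ell(i\kappa)-\kappa\big)\le C\kappa^{2-2r}.
\]
By \eqref{minmax}, $j/C\le\lambda_j^\pm\le Cj$. The Cauchy-Schwarz inequality now yields
\[
\sum_{J\le j<2J}\log(z_j^+/z_j^-)\le CJ^{1/2-r},\qquad J\ge1 .
\]
Thus the series for $\log\Pi$ converges uniformly on bounded subsets of $H^r$. Its terms are continuous by \eqref{minmax}.
\end{proof}

\begin{thm}\label{global}
Let $u_0\in H^s$, $s>5/2$.
\begin{enumerate}
\item If $-k_2/k_1\le m_0\le0$, then $T=\infty$ and $-k_2/k_1\le m\le0$ for all time.
\item If $m_0>0$ and $\Pi<\Lambda$, then $T=\infty$ and
\[
\frac{k_2}{k_1(\Lambda\Pi-1)}\le m(t,x)\le\frac{k_2\,\Pi}{k_1(\Lambda-\Pi)}\qquad\text{on }[0,\infty)\times\Sc .
\]
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), \eqref{mn} gives $m\le0\le n$, and Lemma \ref{lwp} applies. In case (2), Lemmas \ref{flow} and \ref{trace} give $\Pi^{-1}\le e^{2w}\le\Pi$ for all $\tau$. The conclusion follows from Theorem \ref{hit}.
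\end{proof}

\section{Finite-gap solutions}

Let $N\ge1$, and let $\bb=(a_1,b_1,\dots,a_N,b_N)$ with $0<a_1<b_1<\dots<a_N<b_N$. Put
\[
R(z)=z\prod_{i=1}^N(z-a_i)(z-b_i),\qquad S=(-1)^N\prod_{i=1}^N\sqrt{a_ib_i},
\]
so that $R'(0)=S^2$. On the torus $\mathbb T^N=(\R/2\pi\Z)^N$, with coordinates $\varphi_i$, define
\begin{gather*}
\eta_i=\frac{a_i+b_i}2-\frac{b_i-a_i}2\cos\varphi_i,\qquad
\sigma_i=(-1)^{N-i}\Big(\eta_i\prod_{l\ne i}(\eta_i-a_l)(\eta_i-b_l)\Big)^{1/2},\\
F(z)=\prod_i(z-\eta_i),\qquad W=\sum_i\log\frac{\eta_i}{\sqrt{a_ib_i}},\qquad Q=\sum_i(a_i+b_i-2\eta_i).
\end{gather*}
Then $F(0)=Se^W$. The minimum of $W$ is $-\frac12\log\prod_i(b_i/a_i)$, and it is attained only at $\varphi=0$. Consider the two systems
\begin{equation}\label{dub}
\partial_y\varphi_i=\frac{2\sigma_i}{F'(\eta_i)},\qquad
\partial_\tau\varphi_i=-\frac{e^W}{\eta_i}\,\frac{2\sigma_i}{F'(\eta_i)},
\end{equation}
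where $F'=\partial_zF$. Note that $\partial_y\varphi_i>0$. The first system is Dubrovin's system for the Dirichlet eigenvalues of Hill's equation, and the following statement is classical.

\begin{lem}[\cite{dub,mvm}; {\cite[Chapter 1]{gh}}]\label{classical}
If $\varphi(y)$ solves the first system in \eqref{dub}, then $-\partial_y^2+Q(\varphi(y))$ has spectrum $[0,\infty)\setminus\bigcup_i(a_i,b_i)$ on the line. Every smooth $1$-periodic potential with this spectrum arises in this way from a $1$-periodic solution $\varphi:\R\to\mathbb T^N$.
\end{lem}

For a function $h$, set
\[
I_i(h)=\int_0^{2\pi}\frac{h(\eta_i)}{2\sigma_i}\,d\varphi_i=(-1)^{N-i}\int_{a_i}^{b_i}\frac{h(z)\,dz}{\sqrt{-R(z)}} .
\]
A real polynomial with $I_i(h)=0$ has a zero in $(a_i,b_i)$. So for each $c\in\R^N$ there is a unique polynomial $h_c$ of degree less than $N$ with $I_i(h_c)=c_i$ for all $i$. Define vectors $U(\bb)$, $\Omega(\bb)$ and $\cA(\varphi)$ by
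\[
c\cdot U=\text{the coefficient of $z^{N-1}$ in $h_c$},\qquad c\cdot\Omega=\frac{h_c(0)}S,\qquad
c\cdot\cA(\varphi)=\sum_i\int_0^{\varphi_i}\frac{h_c(\eta_i)}{2\sigma_i}\,d\varphi_i .
\]
Finite-gap solutions of the sinh-Gordon equation are well known \cite{mck2,gh}. We verify the form that we need.

\begin{lem}\label{linear}
The map $\cA:\mathbb T^N\to\R^N/\Z^N$ is a diffeomorphism. The systems \eqref{dub} are compatible, and their joint solutions are given by
\begin{equation}\label{lin}
\cA(\varphi(\tau,y))=\cA(\varphi(0,0))+yU+\tau\Omega .
\end{equation}
The function $w=W(\varphi(\tau,y))$ satisfies $w_{\tau y}=4\sinh w$ and $\frac12w_{yy}+\frac14w_y^2=Q$. It is $1$-periodic in $y$ if $U\in\Z^N$.
\end{lem}

\begin{proof}
We have $\cA(\varphi+2\pi l)=\cA(\varphi)+l$ for $l\in\Z^N$. The Jacobian of $\cA$ is a nonzero multiple of the Vandermonde determinant of the distinct numbers $\eta_i$. So $\cA$ is a covering of degree one, hence a diffeomorphism. Evaluating
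\[
\frac{h_c(z)}{F(z)}=\sum_i\frac{h_c(\eta_i)}{F'(\eta_i)(z-\eta_i)}
\]
at infinity and at zero shows that $\cA$ carries the two vector fields in \eqref{dub} to the constants $U$ and $\Omega$. This proves \eqref{lin} and the periodicity statement.

At $z=\eta_i$ we have $F_y=-\sigma_i(b_i-a_i)\sin\varphi_i$, whose square is $-4R(\eta_i)$. Hence $F_y^2+4R=FH$ for a polynomial $H$ of degree $N+1$. Differentiation gives $F_y(2F_{yy}-H)=FH_y$. On the dense set where all $\sin\varphi_i\neq0$, the polynomials $F$ and $F_y$ are coprime, so $F$ divides $H-2F_{yy}$. The two highest coefficients show that the quotient is $4(z-Q)$. By continuity,
\[
2FF_{yy}-F_y^2+4(z-Q)F^2=4R
\]
everywhere. Divide by $F^2$ and expand at $z=0$, using
\[
\log(F/S)=w+zg+O(z^2),\qquad g=-\sum_i\eta_i^{-1},\qquad R/F^2=ze^{-2w}+O(z^2).
\]
The constant term gives $4Q=2w_{yy}+w_y^2$. The linear term gives $(e^wg_y)_y=-4\sinh w$. Finally, $w_\tau=-e^wg_y$ by \eqref{dub}.
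\end{proof}

The next lemma shows that resonances can be destroyed without changing the spatial period. Related variational arguments for the KdV equation are given in \cite{bk,grs}.

\begin{lem}\label{nonres}
Every nonempty level set $\mathcal M$ of $\bb\mapsto U(\bb)$ is a smooth $N$-dimensional manifold. For every $c\in\R^N\setminus\{0\}$, zero is a regular value of $c\cdot\Omega$ on $\mathcal M$. Consequently, the points at which $\Omega_1,\dots,\Omega_N$ are rationally independent are dense in $\mathcal M$.
\end{lem}

\begin{proof}
Let $p_\infty$ be the monic polynomial of degree $N$ with $I_i(p_\infty)=0$ for all $i$. Let $p_0$ be the polynomial of degree at most $N$ with $p_0(0)=S$ and $I_i(p_0/z)=0$ for all $i$.

\smallskip\noindent{\bf Step 1.} We show that $p_0$ and $p_\infty$ are coprime. The polynomial $p_\infty$ has one zero in each $(a_i,b_i)$ and no other zeros. Suppose that $p_0$ vanishes at one of them. The polynomials $p_0$ and $zp_\infty$ are linearly independent, so some nonzero real combination $p$ of them has a multiple zero at that point. Since $I_i(p/z)=0$, the polynomial $p$ has a zero of odd order in every $(a_i,b_i)$. It therefore has at least $N+2$ zeros, counted with multiplicity. This is impossible, because $\deg p\le N+1$.

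\smallskip\noindent{\bf Step 2.} Let $z_*$ be one of the $2N$ coordinates of $\bb$, and let $\partial_*=\partial/\partial z_*$. We claim the Rauch-type formulas
\begin{equation}\label{rauch}
\partial_*(c\cdot U)=\frac{h_c(z_*)\,p_\infty(z_*)}{2R'(z_*)},\qquad
\partial_*(c\cdot\Omega)=\frac{h_c(z_*)\,p_0(z_*)}{2z_*R'(z_*)} .
\end{equation}
On the Riemann surface $v^2=R(z)$, take loops around the intervals $[a_i,b_i]$ as $a$-cycles. The $a$-periods of $h_c\,dz/v$ do not depend on $\bb$. Hence the differentials
\[
\omega=\Big(\partial_*h_c+\frac{h_c}{2(z-z_*)}\Big)\frac{dz}v,\qquad
\omega_\infty=\frac{p_\infty\,dz}v,\qquad \omega_0=\frac{p_0\,dz}{zv}
\]
have zero $a$-periods. They are holomorphic except for poles of order at most two, without residue, over $z_*$, $\infty$ and $0$ respectively. For two such differentials, the Riemann bilinear relation \cite[Section III.3]{fk} says that the residues of $(\int\omega)\,\omega'$ sum to zero.

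Over $z_*$ and $0$ use the local parameter $v$, for which $dz/v=2\,dv/R'(z)$. Over $\infty$ use $t$ with $z=t^{-2}$ and $v\sim t^{-2N-1}$. The leading terms are
\[
\begin{array}{lll}
\text{at }z_*:&\omega=h_c(z_*)\dfrac{dv}{v^2},\quad&\omega_\infty=\dfrac{2p_\infty(z_*)}{R'(z_*)}\,dv,\quad\omega_0=\dfrac{2p_0(z_*)}{z_*R'(z_*)}\,dv,\\[3mm]
\text{at }\infty:&\omega=-2\,\partial_*(c\cdot U)\,dt,\quad&\omega_\infty=-2\,\dfrac{dt}{t^2},\\[3mm]
\text{at }0:&\omega=\dfrac2S\,\partial_*(c\cdot\Omega)\,dv,\quad&\omega_0=2S\,\dfrac{dv}{v^2}.
\end{array}
\]
In the last line we used $\partial_*S=S/(2z_*)$. Taking $\omega'=\omega_\infty$ and $\omega'=\omega_0$ gives \eqref{rauch}.

\smallskip\noindent{\bf Step 3.} If $d(c\cdot U)=0$, then $h_cp_\infty$ has $2N$ zeros and degree less than $2N$, so $c=0$. Thus $U$ is a submersion.

Now suppose that $c\cdot\Omega$ vanishes at a point of $\mathcal M$, together with its differential along $\mathcal M$. Then $h_c/z$ is a polynomial, and $d(c\cdot\Omega)=d(c'\cdot U)$ at that point for some $c'\in\R^N$. By \eqref{rauch}, the polynomial $(h_c/z)p_0-h_{c'}p_\infty$ has $2N$ zeros. Its degree is less than $2N$, so it vanishes identically. By Step 1, $p_\infty$ divides $h_c/z$. Comparing degrees gives $h_c=0$, that is, $c=0$.

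For each $c\in\Z^N\setminus\{0\}$, the zero set of $c\cdot\Omega$ is therefore nowhere dense in $\mathcal M$. The last assertion follows from Baire's theorem.
\end{proof}

\section{Wave-breaking mechanism}

We begin with the sign criterion, which we prove by the test function method (see \cite{mp}). For $k_1=0$ the corresponding statement is Preston's theorem \cite{pre}.

\begin{thm}\label{sign}
Let $u_0\in H^s$, $s>5/2$. If $m_0(k_1m_0+k_2)$ takes both positive and negative values, then $T<\infty$.
\end{thm}

\begin{proof}
The datum is not constant, so $\mu_1>0$. If $\mu_0\nu_0=0$, then $|\beta|=k_2/2$. By \eqref{P}, the slope $P=u_x(t,q)$ solves $P_t=-\beta(P^2+\mu_1^2)$, and hence $T\le2\pi/(k_2\mu_1)$.

Otherwise, there is an interval $[x_1,x_1+l]$ on which $\mu_0\nu_0m_0n_0<0$. On it, $\mu_0n_0$ and $-\nu_0m_0$ have the same sign $\epsilon$, and their moduli are at least some $\delta>0$. By \eqref{theta},
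\[
\epsilon\,\theta_{tx}\ge2\delta\cosh\theta\ge\delta(2+\theta^2).
\]
Let $\chi=\sin^2(\pi(x-x_1)/l)$ on this interval and $\chi=0$ elsewhere. Put $D(t)=\epsilon\int\chi\theta_x=-\epsilon\int\chi'\theta$. The Cauchy-Schwarz inequality gives $D^2\le(2\pi^2/l)\int\chi\theta^2$. Hence
\[
D'\ge\delta l\Big(1+\frac{D^2}{2\pi^2}\Big),\qquad D(0)=0,
\]
and $T\le\pi^2/(\sqrt2\,\delta l)$.
\end{proof}

\begin{remark}
If $-k_2/k_1\le\mu_0\le0$, Theorems \ref{global} and \ref{sign} show that $T=\infty$ if and only if $-k_2/k_1\le m_0\le0$. In general, up to the reflection \eqref{refl}, only the case $m_0\ge0$ remains.
\end{remark}

Let $m_0\ge0$ be nonconstant. Then $u_{0,x}$ is the convolution of $m_0$ with the periodic extension of $x-\frac12$ from $(0,1)$. Hence $0<\mu_1\le\mu_0/\sqrt{12}$. Since $0<\beta<\nu_0$, the constant
\[
C_2=\tfrac{\sqrt3}3\mu_0\nu_0\mu_1-\beta\mu_1^2
\]
of \cite[Lemma 7.2]{qfl} is positive. Put $K=\sqrt{C_2/\beta}$.

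\begin{thm}\label{slope}
Let $u_0\in H^s$, $s>5/2$, be nonconstant with $m_0\ge0$. Suppose that $m_0(x_0)>0$ and
\begin{equation}\label{slopecond}
u_{0,x}(x_0)\le-K\sqrt{1-Z_0^2},\qquad\text{where }
Z_0=\Big(\frac{k_1m_0(x_0)}{k_1m_0(x_0)+k_2}\Big)^{\beta/(2k_2)}.
\end{equation}
Then, with $a=-u_{0,x}(x_0)/K$,
\[
T\le t^*=\frac1{\beta K}\log\frac{1+a}{Z_0+\sqrt{Z_0^2+a^2-1}} .
\]
\end{thm}

\begin{proof}
Let $P(t)=u_x(t,q(t,x_0))$ and $Z(t)=\exp(\beta\theta(t,x_0)/k_2)$. By \eqref{P} and Lemma \ref{lwp}, $P'\le\beta(K^2-P^2)$. Hence $Z''=\beta(P'+\beta P^2)Z\le\beta^2K^2Z$, and variation of constants gives
\[
Z(t)\le\cosh(\beta Kt)-a\sinh(\beta Kt),\qquad0\le t<T .
\]
The right side equals $Z_0$ at $t=t^*>0$. On the other hand, \eqref{mn} gives $n_0e^\theta-k_1m_0e^{-\theta}=k_2q_x>0$. This means that $Z>Z_0$ on $[0,T)$, so $T\le t^*$.
\end{proof}

\begin{remark}
Theorem 7.2 of \cite{qfl} assumes that $m_0\ge0$ and $k_1\mu_0\ge\frac32k_2$, and each of its two cases requires $u_{0,x}(x_0)\le-\sqrt{C_2/(2k_2)}$. There $\beta\ge2k_2$, so $u_{0,x}(x_0)\le-K$. Theorem 7.3 of \cite{qfl} assumes that $m_0>0$ and $\inf u_{0,x}<-K$. In both cases \eqref{slopecond} holds strictly. It also follows from the slope condition in \cite[Theorem 7.4]{qfl}, because
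\[
K^2(1-Z_0^2)\le\frac{C_2}{k_2}\log\Big(1+\frac{k_2}{k_1m_0(x_0)}\Big)<\frac{C_2\,n_0(x_0)}{(k_1m_0(x_0))^2}.
\]
The data in \cite[Theorems 7.1 and 7.4]{qfl} for which $m_0$ changes sign are covered by Theorem \ref{sign}.
\end{remark}

The next criterion does not involve the slope.

\begin{thm}\label{onegap}
Let $u_0\in H^s$, $s>5/2$, with $m_0>0$. If $\rho=E_j^+/E_j^->\Lambda$ for some $j$, then
\[
T\le\frac{4\sqrt\Lambda\,E_j^+}{\rho-\Lambda}.
\]
\end{thm}

\begin{proof}
Let $\lambda_\pm=L\sqrt{E_j^\pm}$. Choose nonzero real solutions $\psi^\pm$ of \eqref{lax} at $\lambda_\pm$ with $\psi^\pm(\tau,y+1)=(-1)^j\psi^\pm(\tau,y)$. This relation can be imposed at $\tau=0$, and then holds for all $\tau$ by uniqueness. Write $\psi^\pm=|\psi^\pm|(\sin\alpha_\pm,\cos\alpha_\pm)$ with $\alpha_\pm\in C^1(\R^2)$. Then
\[
\partial_y\alpha_\pm=\lambda_\pm\big(e^{-w}\cos^2\alpha_\pm+e^w\sin^2\alpha_\pm\big)>0,\qquad
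\alpha_\pm(\tau,y+1)=\alpha_\pm(\tau,y)+j\pi .
\]
The difference $\alpha_+-\alpha_-$ is periodic in $y$. Its $y$-derivative is positive wherever its value lies in $\pi\Z$, because $\lambda_+>\lambda_-$. So it takes no such value. After adding a multiple of $\pi$ to $\alpha_+$, we have $0<\alpha_+-\alpha_-<\pi$ on $\R^2$.

Define $C^1$ curves $y_\pm(\tau)$ by $\alpha_-(\tau,y_-)=0$ and $\alpha_+(\tau,y_+)=\pi/2$. Then $|\alpha_-(\tau,y_+)|<\pi/2$, and so
\begin{equation}\label{close}
|y_-(\tau)-y_+(\tau)|<1\qquad\text{for all }\tau .
\end{equation}
Differentiating $\psi_1^-(\tau,y_-)=0$ and $\psi_2^+(\tau,y_+)=0$ and using \eqref{lax}, we find
\[
y_-'=\lambda_-^{-2}e^{w(\tau,y_-)},\qquad y_+'=\lambda_+^{-2}e^{-w(\tau,y_+)} .
\]
For $0\le\tau<c_0T$, Theorem \ref{hit} gives $e^w>\Lambda^{-1/2}$. Hence
\[
y_-'-y_+'>\frac{\rho-\Lambda}{L^2\sqrt\Lambda\,E_j^+}.
\]
By \eqref{close}, the product of the right side and $c_0T$ is at most $2$. Finally $c_0\ge L^2/2$, since $L\le\sqrt{\mu_0\nu_0}$ by the Cauchy-Schwarz inequality.
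\end{proof}

\begin{remark}
The constant $\Lambda$ is optimal. If $w_0$ corresponds to the one-gap Lam\'e potential, then $\Pi=\rho$. By Lemmas \ref{trace} and \ref{homeo} and Theorem \ref{global}, every $\mu_0>0$ with $\Lambda>\rho$ then gives a global solution.
\end{remark}

\begin{remark}
Theorem \ref{onegap} applies to all sufficiently concentrated positive momenta. Fix $\mu_0$, and let $m_0\,dx$ tend weakly to a point mass. In the variable $\int n_0\,dx$, the coefficient $m_0/n_0$ tends in $L^1$ to a step function, equal to $1/k_1$ and $0$ on arcs of lengths $k_1\mu_0$ and $k_2$. So half the trace of the monodromy matrix of \eqref{SLx} tends locally uniformly to
\[
\cos\vartheta-\tfrac12(\Lambda-1)\,\vartheta\sin\vartheta,\qquad \vartheta=\mu_0\sqrt{k_1E}.
\]
Since $\tan t>8t/(\pi^2-4t^2)$ on $(0,\pi/2)$, this is less than $-1$ on an interval $(\vartheta_1,\pi)$ with $\vartheta_1<\pi/\sqrt\Lambda$. Thus some gap eventually has $\rho>\Lambda$.

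Replacing such an $m_0(x)$ by $m_0(lx)$, $l\in\mathbb N$, preserves $\Lambda$ and the ratios of the nonempty gaps. The slope becomes $O(1/l)$, while $K$ is of order $l^{-1/2}$. For large $l$ these waves break, although \eqref{slopecond} fails at every point.
\end{remark}

We can now prove the main result.

\begin{thm}\label{main}
Let $k_1,k_2>0$ and $s>5/2$. Let $\cO$ be the set of $u_0\in H^s$ that satisfy one of the following conditions:
\begin{enumerate}
\item $-k_2/k_1<m_0<0$ on $\Sc$;
\item $m_0>0$ on $\Sc$ and $\displaystyle\prod_{j=1}^\infty\frac{E_j^+}{E_j^-}<1+\frac{k_2}{k_1\mu_0}$;
\item $-k_2/k_1-u_0$ satisfies {\rm(2)}.
\end{enumerate}
Then $\cO$ is open, and every datum in $\cO$ gives a global solution with uniformly bounded momentum. There is an open set $\cB\subset H^s$, with closure $H^s\setminus\cO$, such that every datum in $\cB$ breaks in finite time. In particular, $\cO$ is exactly the interior of the set of data with global solutions.
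\end{thm}

\begin{proof}
The set $\cO$ is open by Lemmas \ref{homeo} and \ref{cont}. Global existence and the bound on $m$ follow from Theorem \ref{global} and \eqref{refl}.

Let $\cB_+$ be the set of data with $m_0>0$ for which $w(\tau,y)<-\frac12\log\Lambda$ at some point with $\tau>0$. It is open by Lemmas \ref{flow} and \ref{homeo}, and its elements break by Theorem \ref{hit}. Let $\cB_-$ be its image under \eqref{refl}. Let $\cB_0$ be the open set of data in Theorem \ref{sign}, and put $\cB=\cB_+\cup\cB_-\cup\cB_0$. It remains to approximate each $u_0\notin\cO$ by elements of $\cB$.

\smallskip\noindent{\bf Step 1.} Suppose that $m_0>0$ and $\Pi\ge\Lambda$. By Lemma \ref{homeo} we may work with $(\mu_0,w_0)\in\mathcal W$. A small increase of $\mu_0$ decreases $\Lambda$, so we may assume that $\Pi>\Lambda$. By Lemma \ref{cont}, this inequality persists under small changes of $w_0$ in $H^{s-2}$. So does the inequality in the definition of $\mathcal W$. The constraint $\int\sinh w_0=0$ can always be restored by adding a small constant. We may therefore assume that $w_0$ is smooth.

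By Lemma \ref{dense}, the potential \eqref{hill} of $w_0$ is a limit of finite-gap potentials $Q_l$ in $H^k$, where $k\ge s$. The lowest periodic eigenvalue is simple. Hence the lowest eigenvalues of $Q_l$ tend to zero, and suitably normalized positive ground states $\phi_l$ tend to $e^{w_0/2}$ in $H^{k+2}$. Replacing $w_0$ by $2\log\phi_l$ plus a small constant, we may assume that \eqref{SL} has finitely many gaps $(a_i,b_i)$, $1\le i\le N$, with $\prod_i(b_i/a_i)>\Lambda$. Since $\Lambda>1$, we have $N\ge1$.

\smallskip\noindent{\bf Step 2.} By Lemma \ref{classical}, the potential of $w_0$ is $Q(\varphi(0,y))$ for a solution of \eqref{dub} that is $1$-periodic in $y$. By \eqref{lin}, $U(\bb)\in\Z^N$. Lemma \ref{linear} shows that $e^{W(\varphi(0,\cdot))/2}$ is a periodic ground state of the same potential, and that $\int\sinh W(\varphi(0,y))\,dy=0$. Hence $w_0=W(\varphi(0,\cdot))$.

By Lemma \ref{nonres}, there is $\tilde\bb$ arbitrarily close to $\bb$ such that $U(\tilde\bb)=U(\bb)$ and the components of $\Omega(\tilde\bb)$ are rationally independent. Let $\tilde w$ be the solution in Lemma \ref{linear} with parameters $\tilde\bb$ and the same $\varphi(0,0)$. It is $1$-periodic in $y$. By smooth dependence on parameters, $\tilde w(0,\cdot)$ tends to $w_0$ in every $C^k$ as $\tilde\bb\to\bb$. By \eqref{lin} and Kronecker's theorem, the forward orbit of $\varphi(0,0)$ under the new $\tau$-flow is dense in $\mathbb T^N$. For $\tilde\bb$ close to $\bb$, it follows that
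\[
\inf_{\tau>0}\tilde w(\tau,0)=-\frac12\log\prod_i\frac{\tilde b_i}{\tilde a_i}<-\frac12\log\Lambda .
\]
Thus $(\mu_0,\tilde w(0,\cdot))$ corresponds to a datum in $\cB_+$. This proves the approximation when $m_0>0$, and by reflection when $m_0<-k_2/k_1$.

\smallskip\noindent{\bf Step 3.} For any other $u_0\notin\cO$, the function $m_0n_0$ has a zero. By \eqref{refl} we may assume that $m_0$ has a zero. If $m_0\not\equiv0$, adding a suitable small constant makes it change sign. If $m_0\equiv0$, add a small multiple of $\cos2\pi x$. A continuous function that changes sign takes arbitrarily small values of both signs, and $n_0>0$ where $|m_0|$ is small. The perturbed datum therefore lies in $\cB_0$.
\end{proof}

Our last result shows that an exceptional set is unavoidable.

\begin{thm}\label{resonant}
There are two smooth data with positive momentum, the same mean, the same spectrum of \eqref{SLx}, and $\Pi>\Lambda$, such that one solution is global and the other breaks.
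\end{thm}

\begin{proof}
The three-gap Lam\'e potential, shifted so that its spectrum begins at zero, gives a point $\bb^0$ with $N=3$ and $U=U(\bb^0)\in\Z^3\setminus\{0\}$. Choose a real vector $c^0\ne0$ orthogonal to $U$ and $\Omega(\bb^0)$. By Lemma \ref{nonres}, $c^0\cdot\Omega$ takes both signs on a connected neighbourhood of $\bb^0$ in its level set. The same holds for $c\cdot\Omega$ if $c\perp U$ is rational and close to $c^0$. We thus obtain $\bb$ in this level set and $c\in\Z^3\setminus\{0\}$ with $c\cdot U=c\cdot\Omega(\bb)=0$. Fix $\bb$, and put $\Pi=\prod_i(b_i/a_i)$.

Let $w^1$ be a solution from Lemma \ref{linear} with $c\cdot\cA(\varphi(0,0))=\frac12$ modulo $1$. By \eqref{lin}, this relation holds for all $(\tau,y)$. So $\varphi$ stays in a compact set that does not contain $0$, and $\inf_{\R^2}w^1>-\frac12\log\Pi$.

The vector $c'$ with $h_{c'}=1$ is orthogonal to $U$ but not to $\Omega$. So $\Omega$ is not parallel to $U$, and for small $\tau_0>0$ the closed curve $y\mapsto yU-\tau_0\Omega$ avoids $0\in\R^3/\Z^3$. Let $w^2$ be the solution with $\cA(\varphi(0,0))=-\tau_0\Omega$. Then
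\[
\min_yw^2(0,y)>-\tfrac12\log\Pi=w^2(\tau_0,0).
\]
Choose $\mu_0>0$ so that $\Lambda<\Pi$, and so that both $\inf w^1$ and $\min w^2(0,\cdot)$ exceed $-\frac12\log\Lambda$. Lemma \ref{homeo} gives two smooth data with mean $\mu_0$. By Theorem \ref{hit}, the first is global and the second breaks.

By Lemma \ref{classical}, the two problems \eqref{SL} have the same spectrum. Each $\varphi_i$ makes $U_i$ turns in one period, so the partial fraction expansion of $1/F$ gives, for both solutions,
\[
\int e^{-w}\,dy=S\int\frac{dy}{F(0)}=-S\sum_iU_i\,I_i(1/z).
\]
Hence $L$ is the same for both data, and so is the spectrum of \eqref{SLx}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bt} M. Bertola and A. Tovbis, Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, arXiv:1601.00875.

\bibitem{bk} R. F. Bikbaev and S. B. Kuksin, On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever, {\it Lett. Math. Phys.} 28 (1993), 115--122.

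\bibitem{ch} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, {\it Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{cglq} R. M. Chen, F. Guo, Y. Liu and C. Qu, Analysis on the blow-up of solutions to a class of integrable peakon equations, {\it J. Funct. Anal.} 270 (2016), 2343--2374.

\bibitem{clqz} R. M. Chen, Y. Liu, C. Qu and S. Zhang, Oscillation-induced blow-up to the modified Camassa-Holm equation with linear dispersion, {\it Adv. Math.} 272 (2015), 225--251.

\bibitem{ce} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, {\it Acta Math.} 181 (1998), 229--243.

\bibitem{dp} H.-H. Dai and M. Pavlov, Transformations for the Camassa-Holm equation, its high-frequency limit and the sinh-Gordon equation, {\it J. Phys. Soc. Japan} 67 (1998), 3655--3657.

\bibitem{dl} Q. Dong and M. Li, Global solutions and blow-up phenomena for the dispersive Hunter-Saxton equation on the line and the circle, arXiv:2612.04808.

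\bibitem{dub} B. A. Dubrovin, Periodic problems for the Korteweg-de Vries equation in the class of finite band potentials, {\it Funct. Anal. Appl.} 9 (1975), 215--223.

\bibitem{fk} H. M. Farkas and I. Kra, {\it Riemann Surfaces}, 2nd ed., Springer, 1992.

\bibitem{gh} F. Gesztesy and H. Holden, {\it Soliton Equations and Their Algebro-Geometric Solutions}, Vol. I, Cambridge University Press, 2003.

\bibitem{gs} F. Gesztesy and B. Simon, The xi function, {\it Acta Math.} 176 (1996), 49--71.

\bibitem{grs} P. G. Grinevich and M. U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, {\it Physica D} 87 (1995), 73--98.

\bibitem{gloq} G. Gui, Y. Liu, P. J. Olver and C. Qu, Wave-breaking and peakons for a modified Camassa-Holm equation, {\it Comm. Math. Phys.} 319 (2013), 731--759.

\bibitem{ikt} H. Inci, T. Kappeler and P. Topalov, On the regularity of the composition of diffeomorphisms, {\it Mem. Amer. Math. Soc.} 226 (2013), no. 1062.

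\bibitem{kp} T. Kappeler and J. P\"oschel, {\it KdV \& KAM}, Springer, 2003.

\bibitem{kk} P. Kargaev and E. Korotyaev, Effective masses and conformal mappings, {\it Comm. Math. Phys.} 169 (1995), 597--625.

\bibitem{klm} B. Khesin, J. Lenells and G. Misio\l ek, Generalized Hunter-Saxton equation and the geometry of the group of circle diffeomorphisms, {\it Math. Ann.} 342 (2008), 617--656.

\bibitem{lyy} Z. Luo, W. Ye and Z. Yin, A complete characterization of wave breaking for the Camassa-Holm equation, arXiv:2612.09972.

\bibitem{mn} M. A. Manna and A. Neveu, A singular integrable equation from short capillary-gravity waves, arXiv:physics/0303085.

\bibitem{mo} V. A. Marchenko and I. V. Ostrovskii, Approximation of periodic by finite-zone potentials, {\it Selecta Math. Soviet.} 6 (1987), 101--136.

\bibitem{mck2} H. P. McKean, The sine-Gordon and sinh-Gordon equations on the circle, {\it Comm. Pure Appl. Math.} 34 (1981), 197--257.

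\bibitem{mck} H. P. McKean, Breakdown of the Camassa-Holm equation, {\it Comm. Pure Appl. Math.} 57 (2004), 416--418.

\bibitem{mvm} H. P. McKean and P. van Moerbeke, The spectrum of Hill's equation, {\it Invent. Math.} 30 (1975), 217--274.

\bibitem{mp} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, {\it Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{ps} D. Pelinovsky and A. Sakovich, Global well-posedness of the short-pulse and sine-Gordon equations in energy space, {\it Comm. Partial Differential Equations} 35 (2010), 613--629.

\bibitem{pre} S. C. Preston, Solar models and McKean's breakdown theorem for the $\mu$CH and $\mu$DP equations, arXiv:2107.11917.

\bibitem{qfl} C. Qu, Y. Fu and Y. Liu, Blow-up solutions and peakons to a generalized $\mu$-Camassa-Holm integrable equation, {\it Comm. Math. Phys.} 331 (2014), 375--416; arXiv:1305.5642.

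\bibitem{qfl2} C. Qu, Y. Fu and Y. Liu, Well-posedness, wave breaking and peakons for a modified $\mu$-Camassa-Holm equation, {\it J. Funct. Anal.} 266 (2014), 433--477.

\bibitem{wei} J. Weidmann, {\it Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Math. 1258, Springer, 1987.

\bibitem{wri} O. C. Wright III, Maximal densities of finite-gap solutions of the sine-Gordon equation, arXiv:2607.03555.

\end{thebibliography}

\end{document}
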